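# A short proof of the finiteness of boundary slopes of immersed surfaces in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass, Wang and Zhou proved that in a $\partial$-irreducible, acylindrical, atoroidal 3-manifold the immersed essential surfaces of a given genus have only finitely many boundary slopes, and that their number is bounded in terms of that genus and the genus of the boundary. We prove this by integrating one 1-form around one geodesic polygon in hyperbolic space. No minimal or pleated surfaces are used, and cusps and totally geodesic boundary are treated together. Short proofs of their bounds in terms of volume are included.

&nbsp;

Let $M$ be a compact, connected, orientable 3-manifold and $F$ a compact connected surface with nonempty boundary. A map $f:(F,\partial F)\to(M,\partial M)$ is an *essential surface* if it is injective on $\pi_1$ and *$\partial$-incompressible*. The latter means that a path in $F$ with ends on $\partial F$ is homotopic into $\partial F$ whenever its image is homotopic into $\partial M$, both homotopies fixing the ends. Immersions are the case of interest, but we allow any continuous map. A *slope* is the isotopy class of an essential simple closed curve $c$ in $\partial M$. It is a *boundary slope* of $F$ if $f$ takes every component of $\partial F$ to a curve homotopic in $\partial M$ to a nonzero multiple of $c$. The genus of a nonorientable surface is its number of cross-caps.

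Two questions were studied in [HWZ].

**Questions.**

(1) *Does a bound on the genus of $F$ leave only finitely many boundary slopes in $M$?*

(2) *How much must be known about $M$ to bound their number?*

The earlier work closest to this note is the following.

(1) When $\partial M$ is a torus, embedded essential surfaces of all genera have only finitely many boundary slopes, by a theorem of Hatcher [Ha]. Examples of Baker [Bk] and Oertel [Oe] show that this fails for immersed surfaces.

(2) For embedded surfaces and boundary of higher genus, Scharlemann and Wu [SW] answered Question (1) combinatorially, under the hypotheses of Theorem 1 below and for irreducible $M$.

(3) For immersed surfaces and torus boundary, Hass, Rubinstein and Wang [HRW] bounded the length of a boundary slope using minimal surfaces. Length bounds on cusps also come from pleated surfaces; see Cooper and Lackenby [CL], Agol [Ag] and Lackenby [La1].

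(4) Hass, Wang and Zhou [HWZ] treated immersed surfaces and boundary of any genus. They double the manifold, take a least area representative of the doubled surface, compare the curvature of curves parallel to its boundary with the solution of a Riccati equation, and apply the Gauss–Bonnet theorem. For tori they quote [HRW]. Lackenby [La2] follows their argument in his study of handlebody attachments.

(5) In a different setting, Barge and Ghys [BG] constructed quasimorphisms by integrating a 1-form along geodesics and applying Stokes' theorem to triangles. Calegari [Ca, §4.2] bounded stable commutator length from below in this way, using a form supported in an embedded tube about a closed geodesic. Sums of local contributions over peripheral cosets appear in the extension of quasimorphisms by Hull and Osin [HO].

In this note we use the method of (5) to give a simpler proof of the results in (4). All four theorems below are due to Hass, Wang and Zhou.

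**Theorem 1.** *Let $M$ be $\partial$-irreducible, acylindrical and atoroidal. For each $g$, the essential surfaces in $M$ of genus at most $g$ have only finitely many boundary slopes.*

For Question (2), write $g_\partial$ for the sum of the genera of the components of $\partial M$.

**Theorem 2.** *The number of slopes in Theorem 1 is at most*
$$n(g,g_\partial)=g_\partial\exp\big(4\pi(4g+3)g_\partial+7\big).$$

No attempt is made to optimize this function. Volume can take the place of $g_\partial$.

**Definition.** $\mathcal M(V)$ is the set of those $M$ which, once their boundary tori are deleted, carry a complete hyperbolic metric with totally geodesic boundary and volume at most $V$.

**Theorem 3.** *For $M\in\mathcal M(V)$, the number of boundary slopes of essential surfaces of genus at most $g$ is bounded by a function of $g$ and $V$.*

This is immediate from Theorem 2 and the first part of the next theorem.

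**Theorem 4.** *There are positive constants $g^*$ and $L$, depending only on $V$, such that for every $M\in\mathcal M(V)$,*

(1) *$g_\partial\le g^*$;*

(2) *no closed geodesic on the totally geodesic boundary of $M$ is shorter than $L$.*

**Remark on the proof of Theorem 1.** Calegari's form cannot be used directly, because the slopes on $\partial M$ do not have embedded tubes of a uniform radius. We instead put one form near each boundary plane of the universal cover that contains a boundary line of the lifted surface. By $\partial$-incompressibility these planes are distinct, so the forms have disjoint supports.

The surface is never deformed or given a metric. Thus there is no existence theorem for least area surfaces and no curvature comparison, and none of the spinning, metric completion and intrinsic collar estimates of a pleated surface argument. The only deep input is Thurston's hyperbolization theorem, which is also the starting point of [HWZ].

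&nbsp;

***Proof of Theorem 1.*** Let $f:F\to M$ be an essential surface with boundary slope $c$, lying on a component $S$ of $\partial M$. We bound the length of $c$.

We may assume that $F$ is oriented, since its orientation cover is essential, has the same slope and has no larger genus. We may also assume that $M$ is irreducible. Otherwise, cut $M$ along spheres transverse to $f$ so that the piece containing $S$ becomes irreducible when filled in with balls. The filled piece satisfies the hypotheses of the theorem. By $\pi_1$-injectivity, the preimages of the spheres bound discs in $F$. Redefine $f$ on the outermost discs by mapping them into the balls. The new map is essential, because loops and paths in $F$ can be pushed off these discs and adding balls does not change $\pi_1$.

By Thurston's theorem [T], [Mo], $M$ with its boundary tori deleted has a complete hyperbolic metric of finite volume with totally geodesic boundary. Cut off the cusps along horospherical tori and identify what remains with $M$. The universal cover $\widetilde M$ is then the complement in $\mathbb H^3$ of disjoint open half-spaces and horoballs. Call the closures of those bounded by lifts of $S$ the *caps*. Since $S$ is compact, it has a collar, so there is a $U>0$, independent of $F$, such that distinct caps are at least $2U$ apart.

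Let $\ell(c)$ be the length of a geodesic representing $c$ in the hyperbolic or flat surface $S$. We claim that if $F$ has genus $g$ and $b$ boundary components, then
$$b\,U\,\ell(c)\le\pi(4g+3b-4).\tag{1}$$

Lift $f$ to a map $\tilde f:\widetilde F\to\widetilde M$ of universal covers. Each component $\beta$ of $\partial\widetilde F$ is mapped into the boundary of a cap $B_\beta$. *Distinct components have distinct caps.* Indeed, if $B_\beta=B_{\beta'}$, the image of a path from $\beta$ to $\beta'$ is homotopic in $\widetilde M$, with ends fixed, into $\partial B_\beta$. Then $\partial$-incompressibility gives $\beta=\beta'$.

Going once around the boundary curve of $F$ below $\beta$, in the positive direction, determines an element $\gamma_\beta\in f_*\pi_1F$ that preserves $B_\beta$. It represents a nonzero multiple of $c$, so it translates $\partial B_\beta$ by a length $\ell_\beta\ge\ell(c)$. In particular $F$ is not a disc. Choose upper half-space coordinates $x=(x_1,x_2,x_3)$ and a function $t_\beta$ on $\mathbb H^3$ as follows.

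- If $B_\beta$ is a half-space, arrange that $\gamma_\beta(x)=e^{\ell_\beta}x$, and put $t_\beta=\log|x|$.
- If $B_\beta$ is a horoball, arrange that $B_\beta=\{x_3\ge1\}$ and $\gamma_\beta(x)=x+(\ell_\beta,0,0)$, and put $t_\beta=x_1$.

Up to an additive constant, $t_\beta$ depends only on $B_\beta$ and $\gamma_\beta$. The hyperbolic norm of $dt_\beta$ is $x_3/|x|$ in the first case and $x_3$ in the second. So in both cases
$$t_\beta\circ\gamma_\beta=t_\beta+\ell_\beta,\qquad\text{and}\qquad |dt_\beta|\le1\ \text{ outside }B_\beta .$$

Fix $0<u<U$ and a smooth function $\psi$ on $[0,\infty)$ that equals $u$ near $0$, vanishes on a neighborhood of $[U,\infty)$, and has $|\psi'|\le1$. Let $\rho_\beta$ be the distance to $B_\beta$, and define a 1-form on $\mathbb H^3$ by
$$\alpha=\sum_\beta\psi(\rho_\beta)\,dt_\beta .$$
The caps $B_\beta$ are distinct, so the supports of the terms are a definite distance apart. Hence $\alpha$ is smooth, and
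$$\alpha=u\,dt_\beta\ \text{ on }B_\beta,\qquad |d\alpha|\le1\ \text{ everywhere}.\tag{2}$$
The inequality holds because the derivative of a term is $\psi'(\rho_\beta)\,d\rho_\beta\wedge dt_\beta$, which vanishes near $B_\beta$. The group $f_*\pi_1F$ permutes the terms, so it preserves $\alpha$.

Choose one point on each component of $\partial F$. Cut $F$ into a polygon along $2g$ loops based at the first point and $b-1$ arcs joining that point to the others. The polygon has $4g+3b-2$ sides, of which $b$ come from $\partial F$ and the rest are identified in pairs. Lift it to $\widetilde F$, apply $\tilde f$ to its vertices, and join consecutive images by geodesic segments. This gives a closed oriented polygonal curve $Q$ in $\mathbb H^3$. We estimate $\int_Q\alpha$ in two ways.

The diagonals from one vertex span $Q$ by $4g+3b-4$ geodesic triangles, possibly degenerate, each of area less than $\pi$. By Stokes' theorem and (2),
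$$\int_Q\alpha\le\pi(4g+3b-4).$$

On the other hand, two paired sides of $Q$ differ by an element of $f_*\pi_1F$ and are traversed in opposite directions, so their contributions cancel. Each of the other $b$ sides runs from a point $x$ of some $B_\beta$ to $\gamma_\beta x$. It stays in $B_\beta$, which is convex, so by (2) it contributes $u\ell_\beta$. Therefore
$$\int_Q\alpha\ge b\,u\,\ell(c).$$

Letting $u\to U$ proves (1). Dividing by $bU$ gives
$$\ell(c)\le\frac{\pi(4g+3)}{U},\tag{3}$$
and this bound holds for surfaces of smaller genus as well. Each of the finitely many components of $\partial M$ carries only finitely many slopes of bounded length. ∎

&nbsp;

***Proof of Theorem 2.*** Keep the notation above, and let $h\ge1$ be the genus of $S$. It suffices to show that $S$ carries at most $h\,e^{R+7}$ of the slopes in question, where $R=4\pi(4g+3)h$, and then to sum over the components of $\partial M$. We find an admissible $U$ and count the slopes satisfying (3).

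Suppose first that $h=1$. Put the center of a cap at $\infty$, and scale so that the shortest nontrivial translation in its stabilizer is $z\mapsto z+1$. By Shimizu's lemma [Ma, II.C], the horoball $\{x_3>1\}$ is disjoint from its images under all elements of $\pi_1M$ that do not fix $\infty$. Each half-space removed from $\mathbb H^3$ is disjoint from its own translate, so it lies below height $1/2$. We may therefore cut off this cusp at height $e$, cut off the others far out, and take $U=1$. By (3), a boundary slope corresponds to a translation of Euclidean length at most $e\pi(4g+3)$. Distinct translations are at least $1$ apart, so comparing areas of discs leaves at most
$$\big(2e\pi(4g+3)+1\big)^2\le e^{R+7}$$
slopes.

Now let $h\ge2$, and write $A(r)=2\pi(\cosh r-1)$ for the area of a hyperbolic disc of radius $r$. We find $U$ by Basmajian's argument [Bs]. Let $B$ and $B'$ be caps at distance $d>0$. The *shadow* of $B'$ is the set of points of $\partial B$ whose outward normal ray eventually stays inside $B'$. It is a disc whose radius $r$ satisfies $\cosh r=\coth d$, so its area is $4\pi/(e^{2d}-1)$. Different caps have disjoint shadows. No nontrivial covering transformation preserves both $B$ and $B'$, since it would fix the midpoint of their common perpendicular. So the shadow embeds in $S$, and
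$$\frac{4\pi}{e^{2d}-1}\le4\pi(h-1),\qquad\text{whence}\qquad d\ge\frac12\log\frac h{h-1}>\frac1{2h}.$$
We may take $U=1/(4h)$, and (3) becomes $\ell(c)\le R$.

The count of such slopes is a standard packing argument. By the collar theorem [Bu, Theorem 4.1.6], $S$ contains at most $3h-3$ disjoint annuli such that the injectivity radius exceeds $1/2$ on their complement $K$. Choose a maximal subset $Z\subset K$ whose points are pairwise at least $1$ apart. It has at most $4\pi(h-1)/A(\tfrac12)$ points.

If $c$ is not the core of one of the annuli, its geodesic meets $K$. Then $c$ is freely homotopic to a loop of length at most $R+2$ based at a point of $Z$. The lifts of that point to $\mathbb H^2$ are at least $1$ apart, so such loops fall into at most $A(R+\tfrac52)/A(\tfrac12)$ homotopy classes. Since $A(r)\le\pi e^r$ and $A(\tfrac12)>0.8$, the number of slopes is at most
$$3h-3+\frac{4\pi(h-1)\,A(R+\frac52)}{A(\frac12)^2}\le h\,e^{R+7}.$$
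∎

&nbsp;

***Proof of Theorem 4.*** Let $N$ be the double of the hyperbolic manifold along its geodesic boundary, or the manifold itself if it has no such boundary. It is complete and has volume at most $2V$.

(1) By a theorem of Gromov [BGS], there is a constant $C$ such that the first Betti number of every complete hyperbolic 3-manifold of finite volume is at most $C$ times its volume. The double retracts onto either half, and Poincaré duality gives $g_\partial\le b_1(M)$. Hence
$$g_\partial\le b_1(M)\le b_1(N)\le2CV.$$

(2) Let $\varepsilon$ be a Margulis constant for $\mathbb H^3$, and suppose that a shortest closed geodesic on the geodesic boundary has length $\ell<\varepsilon$. This geodesic is simple, so its holonomy $\gamma$ generates the stabilizer of its axis in $\pi_1N$. As $\gamma$ preserves a half-space, it is a translation without rotation. The points that it moves less than $\varepsilon$ therefore form a tube about the axis, of radius $r$ given by
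$$\cosh r\,\sinh(\ell/2)=\sinh(\varepsilon/2).$$
By the Margulis lemma [BP, Chapter D], the quotient of this tube by $\langle\gamma\rangle$ embeds in $N$. Thus
$$2V\ge\pi\ell\sinh^2r=\pi\ell\left(\frac{\sinh^2(\varepsilon/2)}{\sinh^2(\ell/2)}-1\right).$$
The right side tends to infinity as $\ell\to0$, so $\ell$ is bounded below in terms of $V$. ∎

&nbsp;
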